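\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vo}{\mathcal{V}_{\mathrm{o}}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title{Global Weak Solutions of the Allen--Cahn/Cahn--Hilliard System with Degenerate Mobility in Arbitrary Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system proposed by Cahn and Novick-Cohen for simultaneous phase separation and ordering in binary alloys. A fourth order equation for the concentration is coupled to a second order equation for the order parameter through a logarithmic free energy and a mobility that depends on both unknowns and vanishes at the pure phases. Weak solutions were constructed in one space dimension by Dal Passo, Giacomelli and Novick-Cohen in 1999. We prove that global weak solutions exist in bounded Lipschitz domains of any dimension, for all initial data of finite energy and any number of sublattices. The proof uses neither continuity of the solution nor an entropy estimate. Compactness comes from barriers near the ordered phases and from one-sided estimates for a shifted chemical potential near the disordered phases.
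\end{abstract}

\section{Introduction}

When a binary alloy such as Fe--Al is quenched, two processes can take place at once. The material separates into regions of different composition, and the two species distribute themselves unevenly over the sublattices of the crystal. The first process requires transport of mass, whereas the second only requires local exchanges of atoms. The resulting microstructure contains both interphase boundaries, between ordered and disordered regions, and antiphase boundaries, between different ordered variants.

Cahn and Novick-Cohen \cite{CN} derived a continuum model for these processes from a lattice free energy. It consists of a Cahn--Hilliard equation for the concentration and an Allen--Cahn equation for the order parameter. The degeneracy of the mobility at the pure phases is an essential feature of the model. Formal asymptotics at low temperature lead to surface diffusion of the interphase boundaries, coupled at triple junctions to mean curvature flow of the antiphase boundaries \cite{NC}. These phenomena require at least two space dimensions.

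We write the model for $N\ge2$ sublattices. Let $c=(c_1,\dots,c_N)\in K=[-1,1]^N$, where $(1+c_i)/2$ is the concentration of one species on the $i$-th sublattice. We equip $\R^N$ with the scalar product $\ip{a}{b}=\frac1N\sum_i a_ib_i$ and the associated norm $|\cdot|$, so that $\e=(1,\dots,1)$ is a unit vector. The conserved and non-conserved variables are
\[
\phi=\ip{c}{\e}\in[-1,1],\qquad \psi=c-\phi\,\e\in\e^\perp .
\]
In a bounded domain $\Omega\subset\R^d$, the system reads
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\phi=\dv(M(c)\nabla\mu),\\
&\partial_t\psi=-R(c)\,w,\\
&\mu\,\e+w=-\Delta\phi\,\e-\beta\Delta\psi+F'(c)+G'(c),\qquad \ip{w}{\e}=0,
\end{aligned}
\right.
\end{equation}
in $\Omega\times(0,\infty)$, together with
\begin{equation}\label{bc}
\partial_{\mathbf n}c=0,\quad M(c)\partial_{\mathbf n}\mu=0\quad\text{on }\partial\Omega\times(0,\infty),
\qquad c|_{t=0}=c_0\quad\text{in }\Omega .
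\end{equation}
Here $\beta>0$, and $F'$, $G'$ are gradients with respect to $\ip{\cdot}{\cdot}$. The chemical potentials $\mu$ and $w$ are the variational derivatives, with respect to $\phi$ and $\psi$, of the free energy
\[
E(c)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac\beta2|\nabla\psi|^2+F(c)+G(c)\Big)\,\mathrm dx .
\]
The interaction energy $G$ is smooth, and the contribution of the mixing entropy at temperature $\theta>0$ is
\begin{equation}\label{pot}
F(c)=\frac1N\sum_{i=1}^Nf(c_i),\qquad f(r)=\theta\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big].
\end{equation}
Thus $F'(c)=(f'(c_i))_i$ with $f'(r)=\theta\ln\frac{1+r}{1-r}$.

The mobilities $M$ and $R$ vanish on the set of pure phases $\mathcal V=\{-1,1\}^N$. We call $\pm\e$ the \emph{disordered} phases, and the elements of $\Vo=\mathcal V\setminus\{\pm\e\}$ the \emph{ordered} phases. The model of Cahn and Novick-Cohen is the case $N=2$. In its usual variables $u$, $v$, defined by $c_{1,2}=2(u\pm v)-1$, the standard mobility is, up to constant factors,
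\begin{equation}\label{CNmob}
M=R=u(1-u)\Big(\frac14-v^2\Big).
\end{equation}

The system is well understood when the mobility does not degenerate. For constant mobility, well-posedness and attractors were studied in \cite{BHN} with a polynomial potential and in \cite{MST} with a logarithmic one. Variable non-degenerate mobilities were treated in \cite{BB02}, and cross-kinetic couplings in \cite{Brunk}. For degenerate mobility, Dal Passo, Giacomelli and Novick-Cohen \cite{DGN} proved the existence of weak solutions in one space dimension. Barrett and Blowey \cite{BB01} analyzed a finite element scheme and proved its convergence, again in one dimension. To the best of our knowledge, existence for $d\ge2$ has remained open.

The purpose of this paper is to solve this problem. We show that \eqref{sys}--\eqref{bc} has a global weak solution for every $d\ge1$, every $N\ge2$ and every $c_0\in H^1(\Omega;K)$, for a class of mobilities that contains \eqref{CNmob} (Theorem \ref{main}). The initial datum may contain pure phases on sets of positive measure. We also describe how the solution behaves near the ordered phases (Theorem \ref{ordered}).

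Let us explain the difficulty. Smooth solutions conserve $\int_\Omega\phi$ and satisfy
\begin{equation}\label{balance}
\frac{\mathrm d}{\mathrm dt}E(c)+\int_\Omega\big(M(c)|\nabla\mu|^2+R(c)|w|^2\big)\,\mathrm dx=0 .
\end{equation}
There are two classical ways to pass from such a balance to a solution, and both go back to Bernis and Friedman \cite{BF}. If $d=1$, approximate solutions are uniformly H\"older continuous, so the problem is locally non-degenerate on the open set $\{c\notin\mathcal V\}$. If $d\ge2$, one uses an entropy whose second derivative is the reciprocal of the mobility, which gives an $H^2$ bound. This works for the Cahn--Hilliard equation \cite{EG96}, for multi-component systems with a suitably structured mobility matrix \cite{EG97}, and for two-phase flows \cite{ADG}. In \eqref{sys}, however, $M$ depends on both unknowns, the singular potential couples $\Delta\phi$ to $\Delta\psi$, and \eqref{balance} controls $w$ only with the weight $R$. Without an $H^2$ bound, approximate solutions might reach $\mathcal V$ on many small holes of vanishing volume but non-vanishing capacity. The limit equations would then contain the extra term found by Cioranescu and Murat \cite{CM}.

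We exclude such holes by two different arguments. Near an ordered phase, the distance to that phase is a supersolution of a second order equation. We compare it with barriers built from the initial datum, and obtain cut-off functions in $H^1(\Omega)$ that do not depend on the approximation. Near a disordered phase, say $-\e$, the distance $1+\phi$ solves a fourth order equation and no such comparison is available. There we work with the shifted chemical potential $Y=\mu-\theta\ln(1+\phi)$, which satisfies
\begin{equation}\label{idea}
\Delta\phi\le C-Y,\qquad \nabla\phi\cdot\nabla Y\le\frac{1+\phi}{4\theta}|\nabla\mu|^2 .
\end{equation}
Neither inequality involves $\psi$, and the last expression is controlled by the dissipation. Testing with increasing functions of $Y$ shows that the part of an approximate solution which lies closer to $-\e$ than the limit tends to zero strongly in $H^1$. This is enough to pass to the limit.

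\textit{Plan of this paper.} Section \ref{sec:main} contains the notation, the assumptions and the main results. In Section \ref{sec:approx} we set up a time discretization and derive estimates near the two types of pure phases. The limit is taken in Section \ref{sec:limit}. The discrete problem is solved in the Appendix.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries.}
We write $V=H^1(\Omega)$, $Q_T=\Omega\times(0,T)$, $Q=\Omega\times(0,\infty)$ and
\[
\mathcal X_T=L^2(0,T;V)\cap L^\infty(Q_T).
\]
The norm of $L^2(\Omega)$ is $\|\cdot\|$, a bar denotes the mean over $\Omega$, and $BC^1(\R)$ is the space of bounded $C^1$ functions with bounded derivative. We omit $\mathrm dx$ and $\mathrm dt$ in integrals. Let $\Gamma$ be the linear map of $\R^N$ with $\Gamma\e=\e$ and $\Gamma=\beta\,\mathrm{Id}$ on $\e^\perp$. For $\R^N$-valued functions we set $\ip{\Gamma\nabla c}{\nabla\eta}=\sum_{l=1}^d\ip{\Gamma\partial_lc}{\partial_l\eta}$.

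We often use the cut-off
\[
\vartheta(r)=\min\{1,(2r-1)_+\},
\]
which vanishes for $r\le\frac12$ and equals $1$ for $r\ge1$. Recall that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets. Hence, if $\zeta_l\to\zeta$ in measure and $\nabla\zeta_l\to\nabla\zeta$ in $L^2(S)$ on a measurable set $S$, then $\nabla\vartheta(\zeta_l)\to\nabla\vartheta(\zeta)$ in $L^2(S)$. The same holds for positive parts.

The distance to the disordered phases is measured by $m=1-|\phi|$, and $m\le1-\phi^2\le2m$. For $\sigma\in\Vo$, let $\lambda_i\ge1$ be the number of entries of $\sigma$ that differ from $\sigma_i$. Put $n_\sigma=(N\lambda_i\sigma_i)_i$ and
\[
s_\sigma(c)=\ip{n_\sigma}{\sigma-c}=\sum_{i=1}^N\lambda_i(1-\sigma_ic_i),\qquad
s(c)=\min\Big\{1,\min_{\sigma\in\Vo}s_\sigma(c)\Big\}.
\]
On $K$, the function $s$ is nonnegative and vanishes exactly on $\Vo$. Since $\sum_i\lambda_i\sigma_i=0$, we have $n_\sigma\in\e^\perp$. Therefore $s_\sigma$ and $s$ are Lipschitz functions of $\psi$ alone.

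\begin{lemma}\label{elem}
For $c\in(-1,1)^N$ we have
\begin{align}
&|\e\mp c|\le\sqrt N\,(1\mp\phi),\qquad|\psi|\le\sqrt N\,m,\label{e1}\\
&\ip{F'(c)}{\e-c}\le(1-\phi)f'(\phi),\label{e2}\\
&\ip{F'(c)}{\e}\le\theta\ln(1+\phi)\qquad\text{if }\phi\le-1+1/N,\label{e3}\\
&\ip{F'(c)}{n_\sigma}\ge f'(1-\delta)\ge0\qquad\text{if }s_\sigma(c)<\delta\le1,\label{e4}\\
&|F'(c)|\le C\big(1+\ip{F'(c)}{c}\big).\label{e5}
\end{align}
\end{lemma}

\begin{proof}
The numbers $1\mp c_i$ are positive with sum $N(1\mp\phi)$, and $\psi$ is the orthogonal projection of $c\mp\e$ onto $\e^\perp$. This gives \eqref{e1}. The second derivative of $(1-r)f'(r)$ is
\[
-\theta\Big(\frac2{1+r}+\frac{1-r}{(1+r)^2}+\frac1{1-r}\Big)<0,
\]
so \eqref{e2} is Jensen's inequality. If $\phi\le-1+1/N$, then all $c_i\le0$. Hence $f'(c_i)\le\theta\ln(1+c_i)$, and \eqref{e3} also follows from Jensen's inequality. If $s_\sigma(c)<\delta$, then $\sigma_ic_i>1-\delta$ for all $i$. As $\ip{F'(c)}{n_\sigma}=\sum_i\lambda_if'(\sigma_ic_i)$, we get \eqref{e4}. Finally, \eqref{e5} follows from $|f'(r)|\le2rf'(r)+f'(\frac12)$.
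\end{proof}

\subsection{Basic assumptions.}
The following hypotheses are in force in all that follows.
\begin{itemize}
\item[$(\mathbf{H0})$] $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain, $N\ge2$ and $\beta>0$.
\item[$(\mathbf{H1})$] $F$ is given by \eqref{pot} with $\theta>0$, and $G\in C^2(\R^N)$.
\item[$(\mathbf{H2})$] $M,R\in C(K)$ are nonnegative and vanish on $\mathcal V$. For every $\delta>0$ there is $\kappa_\delta>0$ such that
\[
\min\{M(c),R(c)\}\ge\kappa_\delta(1-\phi^2)\qquad\text{whenever }s(c)\ge\delta .
\]
\item[$(\mathbf{H3})$] There is $C_R\ge1$ such that $R(c)\le C_R\,s(c)$ on $K$.
\end{itemize}

\begin{remark}
For $N=2$ we have $s=\min\{1,2-4|v|\}$, so $\frac3{16}s\le\frac14-v^2\le\frac14s$. Moreover, $4u(1-u)=1-\phi^2$. Thus \eqref{CNmob} satisfies $(\mathbf{H2})$ and $(\mathbf{H3})$. More generally, $M$ and $R$ may be two different functions of the form $u(1-u)(\frac14-v^2)^k\,q(u,v)$, with $k\ge1$ and $q$ continuous and positive. No product structure is required.
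\end{remark}

\subsection{Statement of results.}
The chemical potentials only make sense outside the pure phases. For $d\ge2$ the set $\{c\notin\mathcal V\}$ need not be open, so we localize by functions of $c$. Let
\[
\mathcal C=\big\{\chi:K\to[0,\infty)\ \text{Lipschitz}\ \big|\ \chi^2\le C\min\{M,R\}\text{ for some }C>0\big\}.
\]
Every $\chi\in\mathcal C$ vanishes on $\mathcal V$. The class $\mathcal C$ contains all nonnegative Lipschitz functions that vanish near $\mathcal V$. In the case \eqref{CNmob}, it also contains the mobility itself. The gradient of $\mu$ is defined through bounded functions of $\mu$, in the spirit of \cite{B6}.

\begin{definition}\label{def}
Let $c_0\in H^1(\Omega;K)$. Let
\[
c\in L^\infty(0,\infty;V^N)\cap C([0,\infty);L^2(\Omega)^N),\qquad c\in K\ \text{a.e.},\qquad c(0)=c_0,
\]
and suppose that $c\in(-1,1)^N$ a.e.\ in $\mathcal P=\{(x,t)\in Q: c(x,t)\notin\mathcal V\}$. Let $\mu$, $w$, $\g$ be measurable functions on $\mathcal P$ with values in $\R$, $\e^\perp$, $\R^d$, respectively. These functions and $F'(c)$ are extended by zero outside $\mathcal P$. We call $(c,\mu,w,\g)$ a \emph{global weak solution} of \eqref{sys}--\eqref{bc} if the following conditions hold.
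\begin{itemize}
\item[(i)] $\sqrt{M(c)}\,\g$ and $\sqrt{R(c)}\,w$ belong to $L^2(Q)$, $\partial_t\psi=-R(c)w$ in $L^2(Q)$, and
\begin{equation}\label{w1}
\int_Q\phi\,\partial_t\zeta=\int_QM(c)\,\g\cdot\nabla\zeta,\qquad\forall\,\zeta\in C^1_c((0,\infty);V).
\end{equation}
\item[(ii)] For all $\chi\in\mathcal C$ and $T>0$, we have $\chi(c)\mu,\ \chi(c)F'(c)\in L^1(Q_T)$ and
\begin{equation}\label{w2}
\int_{Q_T}\ip{\Gamma\nabla c}{\nabla(\chi(c)\eta)}
=\int_{Q_T}\chi(c)\ip{\mu\e+w-F'(c)-G'(c)}{\eta},\qquad\forall\,\eta\in\mathcal X_T^N .
\end{equation}
\item[(iii)] $\g$ is the gradient of $\mu$ on $\mathcal P$: for all $\chi\in\mathcal C$, $B\in BC^1(\R)$ and $T>0$, we have $\chi(c)B(\mu)\in\mathcal X_T$ and
\begin{equation}\label{w3}
\nabla\big(\chi(c)B(\mu)\big)=B(\mu)\nabla\big(\chi(c)\big)+\chi(c)B'(\mu)\,\g .
\end{equation}
\end{itemize}
\end{definition}

Our main result is the following.

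\begin{theorem}\label{main}
Assume $(\mathbf{H0})$--$(\mathbf{H3})$. For every $c_0\in H^1(\Omega;K)$, problem \eqref{sys}--\eqref{bc} has a global weak solution. For all $t\ge0$, it satisfies $\overline{\phi}(t)=\overline{\phi_0}$ and
\begin{equation}\label{energy}
E(c(t))+\int_{Q_t}\big(M(c)|\g|^2+R(c)|w|^2\big)\le E(c_0).
\end{equation}
\end{theorem}

\begin{remark}
Conditions (ii) and (iii) determine $\mu$, $w$ and $\g$ uniquely in terms of $c$, and they contain no defect measure. Suppose that $c$ stays away from $\mathcal V$ on an open cylinder. Choose $\chi$ with $\chi(c)=1$ there, and let $k\to\infty$ in $B(r)=k\arctan(r/k)$. Then $\g=\nabla\mu$, and \eqref{sys} holds in that cylinder in the sense of distributions. For $d=1$ the function $c$ is continuous, so this applies near every point of $\mathcal P$. For the mobility \eqref{CNmob} and any $d$, the choice $\chi=R$ gives the Allen--Cahn equation on the whole of $Q_T$:
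\[
\int_{Q_T}\Big(\ip{\partial_t\psi}{\eta}+\beta\ip{\nabla\psi}{\nabla(R(c)\eta)}+R(c)\ip{F'(c)+G'(c)}{\eta}\Big)=0
\]
for all $\eta\in\mathcal X_T^N$ with values in $\e^\perp$.
\end{remark}

The second result says that perfectly ordered regions are neither created nor destroyed.

\begin{theorem}\label{ordered}
The solution in Theorem \ref{main} can be chosen with the following properties.
\begin{itemize}
\item[\rm(i)] For all $t\ge0$ and $\sigma\in\Vo$, the sets $\{c(t)=\sigma\}$ and $\{c_0=\sigma\}$ agree up to a null set.
\item[\rm(ii)] There is $\delta_*>0$, depending only on $N$, $\theta$ and $G$, such that
\[
s(c)\ge\min\big\{\delta_*,\operatorname*{ess\,inf}_\Omega s(c_0)\big\}\qquad\text{a.e.\ in }Q.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The proof uses that $\theta>0$ and that the mobilities vanish at most linearly at $\pm\e$; both enter through \eqref{idea}. It does not cover the deep quench limit $\theta=0$, and we make no claim about uniqueness.
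\end{remark}

\section{Proof of the Main Results: the Approximate Problem}\label{sec:approx}

If $\overline{\phi_0}=\pm1$, then $c\equiv c_0=\pm\e$ is a solution with all the stated properties. From now on we assume $\overline{\phi_0}\in(-1,1)$, and we set $s_0=s(c_0)\in V$.

\subsection{Implicit time discretization.}
As in \cite{ADG,OGW}, we make the mobilities non-degenerate but keep a singular potential, so that the approximations stay in $K$. In addition, we almost freeze the order parameter where $s_0$ is small.

Let $h\in(0,\frac12]$. Since $\nabla s_0=0$ a.e.\ on $\{s_0=0\}$, we can choose first $\gamma_h>0$ and then $\tau_h\in(0,h]$ such that
\begin{equation}\label{choice}
\int_{\{s_0\le\gamma_h\}}|\nabla s_0|^2\le h^2,\qquad
\int_A|\nabla s_0|^2\le h^2\quad\text{whenever }|A|\le\frac{\tau_h}{h\gamma_h^2}.
\end{equation}
Define
\[
M_h(c)=M(c)+h,\qquad
R_h(x,c)=\begin{cases}R(c)+h,&s_0(x)\ge h,\\ \tau_h,&s_0(x)<h.\end{cases}
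\]
Let $L$ be the Lipschitz constant of $G'$ on $K$, and let $c^0=c_0$. Given $c^{n-1}$, we look for $c^n\in H^1(\Omega;K)$ with $F'(c^n)\in L^2(\Omega)^N$, $\mu^n\in V$ and $w^n\in L^2(\Omega;\e^\perp)$ such that
\begin{align}
&\int_\Omega(\phi^n-\phi^{n-1})\zeta+h\int_\Omega M_h(c^n)\nabla\mu^n\cdot\nabla\zeta=0,&&\forall\,\zeta\in V,\label{d1}\\
&\psi^n-\psi^{n-1}=-hR_h(\cdot,c^n)\,w^n,&&\text{a.e.\ in }\Omega,\label{d2}\\
&\int_\Omega\ip{\Gamma\nabla c^n}{\nabla\eta}=\int_\Omega\ip{\mu^n\e+w^n-F'(c^n)-p^n}{\eta},&&\forall\,\eta\in V^N,\label{d3}
\end{align}
where $p^n=G'(c^{n-1})+L(c^n-c^{n-1})$. A solution exists by Lemma \ref{step}. Note that $c^n\in(-1,1)^N$ a.e.\ for $n\ge1$, and that $|p^n|$ is bounded by a constant depending only on $G$.

Let $c_h,\mu_h,w_h,p_h$ equal $c^n,\mu^n,w^n,p^n$ on $((n-1)h,nh]$, and put $m_h=1-|\phi_h|$. We abbreviate $M_h=M_h(c_h)$ and $R_h=R_h(\cdot,c_h)$. Take $\zeta=\mu^n$ in \eqref{d1} and $\eta=c^n-c^{n-1}$ in \eqref{d3}. Since $F$ is convex and $G(c^n)-G(c^{n-1})\le\ip{p^n}{c^n-c^{n-1}}$, we obtain
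\begin{equation}\label{denergy}
E(c_h(t))+\int_{Q_t}\big(M_h|\nabla\mu_h|^2+R_h|w_h|^2\big)\le E(c_0),\qquad\forall\,t>0 .
\end{equation}
The piecewise linear interpolants of $(c^n)$ are thus bounded in $L^\infty(0,\infty;V^N)$. By \eqref{d1} and \eqref{d2}, their time derivatives are bounded in $L^2(0,\infty;(V^*)^N)$. The Aubin--Lions--Simon lemma \cite{Simon} yields a sequence $h\to0$ and a $K$-valued function $c\in L^\infty(0,\infty;V^N)\cap C([0,\infty);L^2(\Omega)^N)$ with $c(0)=c_0$ such that, for all $t,T>0$,
\begin{equation}\label{conv}
\begin{gathered}
c_h\to c\quad\text{in }L^\infty(0,T;L^2(\Omega)^N)\text{ and a.e.\ in }Q,\\
c_h(t)\rightharpoonup c(t)\quad\text{in }V^N,\qquad p_h\to G'(c)\quad\text{in }L^2(Q_T)^N .
\end{gathered}
\end{equation}

\subsection{Estimates near the ordered phases.}
The set $\{s_0>0\}$ may have empty interior, so smooth barriers are not sufficient. We use barriers similar to the torsion functions in the theory of perforated domains \cite{DMG}. For an integer $j\ge1$, let $b_j$ minimize
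\[
\frac12\|\nabla b\|^2+j\int_\Omega(s_0-b)\qquad\text{among all }b\in V\text{ with }b\le s_0 .
\]
Comparison with $(b_j)_+$ gives $0\le b_j\le s_0\le1$. Comparison with $b_j-\epsilon\zeta$ gives
\begin{equation}\label{super}
\int_\Omega\nabla b_j\cdot\nabla\zeta\le j\int_\Omega\zeta,\qquad\forall\,\zeta\in V,\ \zeta\ge0 .
\end{equation}
Comparison with $s_0$ gives $\|\nabla b_j\|\le\|\nabla s_0\|$ and $b_j\to s_0$ in $L^1(\Omega)$. Hence $b_j\to s_0$ strongly in $V$. We set
\[
\widehat b_j=\max_{i\le j}b_i,\qquad O_j=\{\widehat b_j>1/j\},\qquad\omega_j=\vartheta(j\widehat b_j)\in V .
\]
The sets $O_j$ increase to $\{s_0>0\}$ up to a null set. Moreover, $\omega_j=1$ on $O_j$ and $\omega_j=0$ outside $O_{2j}$.

\begin{lemma}\label{barrier}
There are constants $\Lambda_j>0$ and $\delta_*=\delta_*(N,\theta,G)>0$, independent of $h$, such that for all $t>0$, a.e.\ in $\Omega$,
\begin{equation}\label{lower}
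s(c_h(t))\ge e^{-\Lambda_j(t+1)}\,\widehat b_j-h,\qquad
s(c_h(t))\ge\min\{\delta_*,\operatorname*{ess\,inf}s_0\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma\in\Vo$ and write $s^n=s_\sigma(c^n)$. Let $C_0=C_0(N,G)$ be a bound for $|\ip{n_\sigma}{p^n}|$. Since $n_\sigma\in\e^\perp$, equation \eqref{d2} gives
\begin{equation}\label{b1}
s^n-s^{n-1}=hR_h\ip{n_\sigma}{w^n}.
\end{equation}
For $0\le z\in V$, the choice $\eta=zn_\sigma$ in \eqref{d3} gives
\begin{equation}\label{b2}
-\beta\int_\Omega\nabla s^n\cdot\nabla z\le\int_\Omega z\big(\ip{n_\sigma}{w^n}-\ip{n_\sigma}{F'(c^n)}+C_0\big).
\end{equation}
Put $\Lambda_j=C_R(\beta j+C_0+1)$ and $y^n=(1+\Lambda_jh)^{-n}(b_j+h)-h\le1$. We show by induction that $s^n\ge y^n$. This is true for $n=0$. Assume it for $n-1$, and let $z=(y^n-s^n)_+$. On $\{z>0\}$ we have $s^n<1$ and
\[
s^{n-1}+h\ge(1+\Lambda_jh)(y^n+h)>(1+\Lambda_jh)(s^n+h).
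\]
By $(\mathbf{H3})$, $R_h\le C_R(s^n+h)$. Hence \eqref{b1} yields $\ip{n_\sigma}{w^n}\le-\Lambda_j/C_R$ on $\{z>0\}$. Combining \eqref{b2}, \eqref{e4} and \eqref{super}, we find
\[
\beta\|\nabla z\|^2\le\Big(\beta j+C_0-\frac{\Lambda_j}{C_R}\Big)\int_\Omega z=-\int_\Omega z .
\]
Thus $z=0$. As $\sigma$ is arbitrary and $\Lambda_j$ increases with $j$, the first inequality in \eqref{lower} follows.

Next, choose $\delta_*\in(0,1)$ with $f'(1-\delta_*)\ge C_0+1$, and let $\delta=\min\{\delta_*,\operatorname*{ess\,inf}s_0\}$. Suppose that $s^{n-1}\ge\delta$, and let $z=(\delta-s^n)_+$. By \eqref{b1}, $\ip{n_\sigma}{w^n}\le0$ on $\{z>0\}$. Now \eqref{b2} and \eqref{e4} give $\beta\|\nabla z\|^2\le-\int_\Omega z$, so $s^n\ge\delta$.
\end{proof}

By \eqref{lower}, $s(c_h)$ has a uniform positive lower bound on $O_j\times(0,T)$ for small $h$. Also $s_0>1/j$ on $O_j$. Therefore $(\mathbf{H2})$ and \eqref{denergy} imply
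\begin{equation}\label{star}
\int_0^T\!\!\int_{O_j}(m_h+h)\big(|\nabla\mu_h|^2+|w_h|^2\big)\le C(j,T)\qquad\text{for }h\le h_0(j,T).
\end{equation}

The next lemma shows that the sets $O_j$ exhaust the region $\{s(c(t))>0\}$ in the sense of $H^1$, and not only in measure. It is an analogue of the constancy of the support for $u_t=u\Delta u$ (cf.\ \cite{DL}). Let $\mathcal A$ be the linear space of functions in $V$ that vanish a.e.\ outside some $O_j$, and let $\overline{\mathcal A}$ be its closure in $V$.

\begin{lemma}\label{pin}
For every $t\ge0$, we have $s(c(t))\in\overline{\mathcal A}$, and $\psi(t)=\psi_0$ a.e.\ on $\{s_0=0\}$.
\end{lemma}

\begin{proof}
Every $\zeta\in V$ with $0\le\zeta\le Cs_0$ lies in $\overline{\mathcal A}$, because it is the limit in $V$ of the functions $\min\{\zeta,C(b_j-1/j)_+\}\in\mathcal A$. This settles $t=0$. For $t>0$, it shows that
\[
\zeta_h=\min\{s(c_h(t)),\,s_0/h\}\in\overline{\mathcal A}.
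\]
On $\{s_0<h\}$ we have $R_h=\tau_h$. Summing \eqref{d2} and using \eqref{denergy}, we get
\begin{equation}\label{frozen}
\int_{\{s_0<h\}}|s(c_h(t))-s_0|^2\le C\int_{\{s_0<h\}}|\psi_h(t)-\psi_0|^2\le C(t+1)\tau_h .
\end{equation}
Letting $h\to0$ proves the second assertion.

The set $A_h=\{s(c_h(t))>s_0/h\}$ is contained in $\{s_0<h\}$. On $A_h\cap\{s_0>\gamma_h\}$ we have $s(c_h(t))-s_0>\gamma_h$, since $h\le\frac12$. By \eqref{frozen}, this intersection has measure at most $C(t+1)\tau_h/\gamma_h^2$. For small $h$, \eqref{choice} then gives $\int_{A_h}|\nabla s_0|^2\le2h^2$, and so
\[
\|\nabla\zeta_h\|^2\le\|\nabla s(c_h(t))\|^2+2\le C .
\]
Furthermore, $0\le s(c_h(t))-\zeta_h\le\one_{A_h}\big(s(c_h(t))-s_0\big)$, and the right-hand side tends to zero in $L^2(\Omega)$ by \eqref{frozen}. Hence $\zeta_h\rightharpoonup s(c(t))$ in $V$. Since $\overline{\mathcal A}$ is weakly closed, the lemma follows.
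\end{proof}

\subsection{Estimates near the disordered phases.}
In this subsection $j$ and $T$ are fixed. Constants may depend on them, but not on $h$ or on the level $k\ge1$. We take $h$ so small that \eqref{star} holds on $O_{4j}$. Define
\[
Y_h=\mu_h-\theta\ln\frac{1+\phi_h+h}{3}.
\]
Then $Y_h(t)\in V$ and $Y_h\ge\mu_h$. Young's inequality gives the pointwise bound
\begin{equation}\label{key}
\nabla\phi_h\cdot\nabla Y_h=\nabla\phi_h\cdot\nabla\mu_h-\frac{\theta|\nabla\phi_h|^2}{1+\phi_h+h}
\le\frac{1+\phi_h+h}{4\theta}|\nabla\mu_h|^2 .
\end{equation}

We first show that the set where the chemical potential is large carries little gradient energy.

\begin{lemma}\label{tail}
There are numbers $\varepsilon_k$, independent of $h$, with $\varepsilon_k\to0$ as $k\to\infty$ and
\[
\int_0^T\!\!\int_{O_j\cap\{|\mu_h|>k\}}\big(m_h|\mu_h|+|\nabla c_h|^2\big)\le\varepsilon_k .
\]
\end{lemma}

\begin{proof}
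We drop the index $h$ and write $\omega=\omega_j$, $\zeta=\vartheta(Y/k)$. Testing \eqref{d3} with $\eta=\omega^2\zeta(\e-c)\in V^N$, we obtain
\begin{equation}\label{t1}
\int_\Omega\omega^2\zeta\big(I+\ip{\Gamma\nabla c}{\nabla c}\big)=\int_\Omega X\cdot\nabla(\omega^2\zeta),
\end{equation}
where
\[
I=(1-\phi)\mu-\ip{w}{\psi}-\ip{F'(c)+p}{\e-c},\qquad
X=(1-\phi)\nabla\phi-\frac\beta2\nabla|\psi|^2 .
\]

We use \eqref{e1}, \eqref{e2} and the bound $(1-\phi)|\ln(1-\phi)|\le C\sqrt{1-\phi}$. On $\{\zeta>0\}$, where $Y>k/2$, they give
\begin{equation}\label{t2}
I\ge(1-\phi)Y-C\sqrt{1-\phi}\,\big(1+\sqrt m\,|w|\big)\ge\frac12(1-\phi)Y-\frac Ck\big(1+m|w|^2\big).
\end{equation}

Next, we have $(1-\phi)(1+\phi+h)\le2(m+h)$ and $|\psi|\le\sqrt Nm\le\sqrt N(1+\phi)$. Hence \eqref{key} yields
\[
X\cdot\nabla Y\le\frac{m+h}{2\theta}|\nabla\mu|^2+\beta|\psi||\nabla\psi|\Big(|\nabla\mu|+\frac{\theta|\nabla\phi|}{1+\phi+h}\Big)
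\le C\big((m+h)|\nabla\mu|^2+|\nabla c|^2\big).
\]
Since $\nabla\zeta=\frac2k\one_{\{k/2<Y<k\}}\nabla Y$, it follows that
\begin{equation}\label{t3}
X\cdot\nabla\zeta\le\frac Ck\big((m+h)|\nabla\mu|^2+|\nabla c|^2\big).
\end{equation}

Finally, $|X|\le C(1-\phi)|\nabla c|$ by \eqref{e1}, so that
\begin{equation}\label{t4}
2\omega\zeta|X||\nabla\omega|\le\frac12\omega^2\zeta\ip{\Gamma\nabla c}{\nabla c}+C_1\zeta(1-\phi)|\nabla\omega|^2 .
\end{equation}
Outside the set $W_k=\{8C_1|\nabla\omega|^2>k\omega^2\}$, the last term is at most $\frac14\omega^2\zeta(1-\phi)Y$.

We insert \eqref{t2}--\eqref{t4} into \eqref{t1}, integrate in time, and apply \eqref{denergy} and \eqref{star}. The result is
\[
\int_{Q_T}\omega^2\zeta\Big(\frac14(1-\phi)Y+\frac12\ip{\Gamma\nabla c}{\nabla c}\Big)\le\frac Ck+2C_1T\int_{W_k}|\nabla\omega|^2 .
\]
The right-hand side does not depend on $h$. It tends to zero as $k\to\infty$, because $\nabla\omega=0$ a.e.\ on $\{\omega=0\}$. On $\{\mu>k\}$ we have $\zeta=1$ and $(1-\phi)Y\ge m\mu$. This proves the estimate on that set.

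The argument only used \eqref{d3} and the bounds on $p$, $\nabla c$, $\nabla\mu$ and $w$. These are invariant under $(c,\mu,w,p)\mapsto-(c,\mu,w,p)$, so the same estimate holds on $\{\mu<-k\}$.
\end{proof}

We can now exclude the holes described in the Introduction. With $\phi$ the limit from \eqref{conv}, set
\[
y^-=\min\Big\{\phi,-1+\frac1N\Big\},\quad y^+=\max\Big\{\phi,1-\frac1N\Big\},\quad
z_h^-=(y^--\phi_h)_+,\quad z_h^+=(\phi_h-y^+)_+ .
\]

\begin{lemma}\label{holes}
As $h\to0$, we have $\nabla z_h^\pm\to0$ strongly in $L^2(O_j\times(0,T))$.
\end{lemma}

\begin{proof}
By the symmetry just noted, it suffices to treat $z_h=z_h^-$. We have $0\le z_h\le1$. Since $y^-\le\phi$, \eqref{conv} implies that $z_h\to0$ a.e.\ and $\nabla z_h\rightharpoonup0$ in $L^2(Q_T)$.

Let $\omega=\omega_j$ and $\zeta_h=\vartheta(2+Y_h/k)$. Then $\zeta_h=1$ on $\{\mu_h\ge-k\}$, and $Y_h>-2k$ on $\{\zeta_h>0\}$. On $\{z_h>0\}$ we have $\phi_h<-1+1/N$, so \eqref{e3} applies and $1+\phi_h=m_h$. By \eqref{e3} and \eqref{key},
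\begin{align*}
\zeta_hz_h\big(\mu_h-\ip{F'(c_h)+p_h}{\e}\big)&\ge\zeta_hz_h(Y_h-C)\ge-(2k+C)z_h,\\
z_h\nabla\phi_h\cdot\nabla\zeta_h&\le\frac{m_h+h}{2\theta k}|\nabla\mu_h|^2 .
\end{align*}
We test \eqref{d3} with $\omega^2\zeta_hz_h\,\e$ and integrate in time. With \eqref{star}, these two inequalities give
\begin{equation}\label{h1}
-\int_{Q_T}\omega^2\zeta_h\nabla\phi_h\cdot\nabla z_h\le(2k+C)\int_{Q_T}z_h+\frac Ck+C\|z_h\nabla\omega\|_{L^2(Q_T)} .
\end{equation}
For fixed $k$, the first and last terms on the right tend to zero by dominated convergence. Now write
\[
|\nabla z_h|^2=\nabla y^-\cdot\nabla z_h-\zeta_h\nabla\phi_h\cdot\nabla z_h-(1-\zeta_h)\nabla\phi_h\cdot\nabla z_h ,
\]
multiply by $\omega^2$, and integrate over $Q_T$. The first term tends to zero by weak convergence. The second is estimated by \eqref{h1}. The third vanishes outside $\{\mu_h<-k\}$, so it is bounded by $C\sqrt{\varepsilon_k}$, by Lemma \ref{tail} with $2j$ in place of $j$. Thus
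\[
\limsup_{h\to0}\int_{Q_T}\omega^2|\nabla z_h|^2\le\frac Ck+C\sqrt{\varepsilon_k},
\]
and we let $k\to\infty$.
\end{proof}

It remains to control the singular potential. Let
\[
S_{j,h}=\{(x,t)\in O_j\times(0,T): m_h>1/j\}.
\]

\begin{lemma}\label{equi}
The families $\one_{S_{j,h}}\nabla\mu_h$ and $\one_{S_{j,h}}w_h$ are bounded in $L^2(Q_T)$. The families $\one_{S_{j,h}}\mu_h$ and $\one_{S_{j,h}}F'(c_h)$ are uniformly integrable on $Q_T$.
\end{lemma}

\begin{proof}
By \eqref{star} and Lemma \ref{tail}, only the claim on $F'$ needs a proof. We drop the index $h$ from the unknowns. Let $\xi\in\mathcal X_T$ with $\xi\ge0$. For $\rho\in(\frac12,1)$, we test \eqref{d3} with $\eta=\xi^2\Gamma^{-1}F'(\rho c)$. The function $(f')^2/f''$ is bounded on $(-1,1)$, hence
\[
\ip{\Gamma\nabla c}{\nabla\eta}=\frac1N\sum_{i=1}^N\Big(\xi^2\rho f''(\rho c_i)|\nabla c_i|^2+2\xi f'(\rho c_i)\nabla\xi\cdot\nabla c_i\Big)\ge-C|\nabla\xi|^2 .
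\]
As $|F'(\rho c)|\le|F'(c)|\in L^2(Q_T)$, we can let $\rho\to1$. Since $\Gamma^{-1}$ is positive definite, Young's inequality gives
\begin{equation}\label{F2}
\int_{Q_T}\xi^2|F'(c)|^2\le C\int_{Q_T}\Big(|\nabla\xi|^2+\xi^2\big(1+\mu^2+|w|^2\big)\Big).
\end{equation}
Testing instead with $\eta=\xi c$ and using \eqref{e5}, we get
\begin{equation}\label{F1}
\int_{Q_T}\xi|F'(c)|\le C\int_{Q_T}\Big(|\nabla c||\nabla\xi|+\xi\big(1+|\mu|+|w|\big)\Big).
\end{equation}

The function $\xi_0=\omega_j\vartheta(jm)$ equals $1$ on $S_{j,h}$ and vanishes outside $S_{2j,h}$. For $k\ge2$, take $\xi=\xi_0\big(1-\vartheta(\frac{|\mu|}{2k})\big)$ in \eqref{F2} and $\xi=\xi_0\vartheta(\frac{|\mu|}k)$ in \eqref{F1}. In both cases $\|\nabla\xi\|_{L^2(Q_T)}\le C$. With $S'=S_{2j,h}\cap\{|\mu|>k/2\}$, we obtain
\[
\int_{S_{j,h}\cap\{|\mu|\le k\}}|F'(c)|^2\le Ck^2,\qquad
\int_{S_{j,h}\cap\{|\mu|>k\}}|F'(c)|\le C\Big(\|\nabla c\|_{L^2(S')}+\int_{S'}|\mu|+|S'|^{1/2}\Big).
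\]
By Lemma \ref{tail} with $2j$ in place of $j$, the last expression tends to zero as $k\to\infty$, uniformly in $h$. Together, the two bounds give uniform integrability.
\end{proof}

\section{Proof of the Main Results: Passage to the Limit}\label{sec:limit}

\subsection{The limit functions.}
We let $h\to0$ in \eqref{lower}. For every $t$, this shows that $s(c(t))>0$ a.e.\ on $\{s_0>0\}$, and it gives the bound in Theorem \ref{ordered}(ii). On $\{s_0=0\}$, Lemma \ref{pin} yields $s_\sigma(c(t))=s_\sigma(c_0)$ for every $\sigma\in\Vo$. Hence $c$ has both properties listed in Theorem \ref{ordered}. In particular, the sets
\[
S_j=\{(x,t)\in O_j\times(0,T): 1-|\phi|>1/j\}
\]
increase to $\mathcal P\cap Q_T$ up to a null set. By \eqref{conv}, $\one_{S_{j,h}}\to1$ a.e.\ on $S_j$.

We repeatedly use that weak convergence in $L^1$ or $L^2$ is preserved under multiplication by a bounded sequence that converges almost everywhere. We apply Lemma \ref{equi}, the Dunford--Pettis theorem and a diagonal argument. Along a subsequence, for all integers $j,T\ge1$,
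\begin{equation}\label{weak}
\one_{S_{j,h}}\mu_h\rightharpoonup\mu\ \text{ in }L^1(S_j),\qquad
\one_{S_{j,h}}\nabla\mu_h\rightharpoonup\g,\quad\one_{S_{j,h}}w_h\rightharpoonup w\ \text{ in }L^2(S_j).
\end{equation}
The limits are consistent for different $j$ and $T$. Thus they define $\mu$, $\g$ and $w$ on $\mathcal P$. Fatou's lemma shows that $c\in(-1,1)^N$ a.e.\ in $\mathcal P$, and Vitali's theorem gives
\begin{equation}\label{vitali}
\one_{S_{j,h}}F'(c_h)\to F'(c)\quad\text{in }L^1(S_j).
\end{equation}

Let $T_k(r)=\max\{-k,\min\{r,k\}\}$. We may also assume that, for every integer $k\ge1$,
\[
T_k(\mu_h)\overset{*}{\rightharpoonup}\mu^{[k]}\ \text{ in }L^\infty(Q),\qquad
\one_{S_{j,h}}\nabla T_k(\mu_h)\rightharpoonup\g^{[k]}\ \text{ in }L^2(S_j).
\]
By Lemma \ref{equi}, the integral of $|\mu_h|+|\nabla\mu_h|$ over $S_{j,h}\cap\{|\mu_h|\ge k\}$ tends to zero as $k\to\infty$, uniformly in $h$. Weak lower semicontinuity of the norm therefore gives
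\begin{equation}\label{trunc}
\mu^{[k]}\to\mu,\qquad\g^{[k]}\to\g\qquad\text{in }L^1(S_j)\text{ as }k\to\infty .
\end{equation}

\subsection{Existence of a global weak solution.}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ordered}]
It remains to show that $(c,\mu,w,\g)$ satisfies Definition \ref{def} and the assertions of Theorem \ref{main}.

\medskip
\textit{Step 1. The evolution equations.}
The bounded functions $M_h$ and $R_h$ converge a.e.\ to $M(c)$ and $R(c)$. For $R_h$ on $\{s_0=0\}$, this holds because $\tau_h\to0$ and $c\in\Vo$ there. By \eqref{denergy}, $\sqrt{M_h}\nabla\mu_h$ and $\sqrt{R_h}\,w_h$ converge weakly in $L^2(Q)$ along a subsequence. By \eqref{weak}, their limits coincide on $\mathcal P$ with $\sqrt{M(c)}\,\g$ and $\sqrt{R(c)}\,w$. Since $M(c)=R(c)=0$ outside $\mathcal P$, we conclude that
\[
M_h\nabla\mu_h\rightharpoonup M(c)\g,\qquad R_hw_h\rightharpoonup R(c)w\qquad\text{in }L^2(Q).
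\]
Passing to the limit in \eqref{d1} and \eqref{d2} gives Definition \ref{def}(i) and the conservation of mass. Inequality \eqref{energy} follows from \eqref{denergy}, \eqref{conv} and lower semicontinuity.

\medskip
\textit{Step 2. Strongly convergent cut-off functions.}
Let $q=\min\{1-|\phi|,1/N\}$ and $q_h=q-z_h^--z_h^+$. We have
\[
1+\phi_h\ge1+y^--z_h^-\ge q_h,\qquad1-\phi_h\ge1-y^+-z_h^+\ge q_h .
\]
Hence $q_h\le\min\{m_h,1-|\phi|\}$. Define
\[
\Xi_{j,h}=\omega_j\vartheta(jq_h),\qquad\Xi_j=\omega_j\vartheta(jq).
\]
Then $\Xi_{j,h}$ vanishes outside $S_{2j,h}\cap S_{2j}$. By Lemma \ref{holes} with $2j$ in place of $j$,
\begin{equation}\label{cut}
\Xi_{j,h}\to\Xi_j\qquad\text{strongly in }L^2(0,T;V)\text{ and a.e.\ in }Q_T .
\end{equation}

\textit{Step 3. Localized identities.}
Call $\xi\in\mathcal X_T$ \emph{admissible} if there is $j$ such that $\Xi_j=1$ a.e.\ on $\{\xi\ne0\}$. Let $\xi$ be admissible and let $\eta\in\mathcal X_T^N$. We test \eqref{d3} with $\Xi_{j,h}\xi\eta$. By \eqref{cut}, this function converges to $\xi\eta$ strongly in $L^2(0,T;V^N)$ and boundedly almost everywhere. From \eqref{conv}, \eqref{weak} and \eqref{vitali} we get
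\begin{equation}\label{l2}
\int_{Q_T}\ip{\Gamma\nabla c}{\nabla(\xi\eta)}=\int_{Q_T}\xi\ip{\mu\e+w-F'(c)-G'(c)}{\eta}.
\end{equation}

By \eqref{cut}, we can also pass to the limit in the product rule for $\Xi_{j,h}T_k(\mu_h)$. We find that $\Xi_j\mu^{[k]}\in\mathcal X_T$, with gradient $\mu^{[k]}\nabla\Xi_j+\Xi_j\g^{[k]}$. Almost everywhere on $\{\xi\ne0\}$, this function equals $\mu^{[k]}$ and its gradient equals $\g^{[k]}$. For $B\in BC^1(\R)$ we have $\xi B(\mu^{[k]})=\xi B(\Xi_j\mu^{[k]})$, so the chain rule gives
\[
\nabla\big(\xi B(\mu^{[k]})\big)=B(\mu^{[k]})\nabla\xi+\xi B'(\mu^{[k]})\,\g^{[k]} .
\]
We let $k\to\infty$ and use \eqref{trunc}. This yields
\begin{equation}\label{l3}
\nabla\big(\xi B(\mu)\big)=B(\mu)\nabla\xi+\xi B'(\mu)\,\g .
\end{equation}
The right-hand side belongs to $L^2(Q_T)$, so $\xi B(\mu)\in\mathcal X_T$. This function is again admissible.

\medskip
\textit{Step 4. Removal of the localization.}
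Let $\chi\in\mathcal C$. We claim that there are admissible functions $\xi_l$ with
\begin{equation}\label{approx}
0\le\xi_l\le\chi(c),\qquad\xi_l\to\chi(c)\quad\text{in }L^2(0,T;V)\text{ and a.e.\ in }Q_T .
\end{equation}
Indeed, $(\chi(c)-\epsilon)_+\to\chi(c)$ in $L^2(0,T;V)$ as $\epsilon\to0$. Since $\chi=0$ on $\mathcal V$, for each $\epsilon$ there is $\delta>0$ such that $s(c)\ge\delta$ and $q\ge\delta$ on $\{\chi(c)>\epsilon\}$. By Lemma \ref{pin}, $s(c)\in L^2(0,T;\overline{\mathcal A})$. Hence $s(c)$ is the limit in $L^2(0,T;V)$ of simple functions $r_l$ of time with values in $\mathcal A$. The functions $(\chi(c)-\epsilon)_+\vartheta(r_l/\delta)$ are admissible, and they converge to $(\chi(c)-\epsilon)_+$ in $L^2(0,T;V)$. A diagonal choice proves \eqref{approx}.

By Step 1 and the definition of $\mathcal C$, both $\chi(c)\g$ and $\chi(c)w$ belong to $L^2(Q)$. We can therefore take $\xi=\xi_l$ in \eqref{l3} and let $l\to\infty$. This proves \eqref{w3}.

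To obtain the integrability of $\chi(c)\mu$, choose $B\in BC^1(\R)$ with $0\le B\le1$, $B=0$ on $(-\infty,0]$ and $B=1$ on $[1,\infty)$. On $\{\phi<1\}$, put $v=(\e-c)/(1-\phi)$. By \eqref{e1} and $\chi(\e)=0$,
\[
\ip{v}{\e}=1,\qquad|v|\le\sqrt N,\qquad|\nabla v|\le\frac{C|\nabla c|}{1-\phi},\qquad\chi(c)\le C(1-\phi).
\]
For each $l$, the denominator of $v$ is bounded away from zero on $\{\xi_l\neq0\}$. Thus $\xi_lB(\mu)v$ is a valid test function in \eqref{l2}. By \eqref{l3} and the bounds above, it is bounded in $L^2(0,T;V^N)$ uniformly in $l$. By \eqref{e2}, on $\mathcal P$ we also have
\[
\xi_l\ip{F'(c)}{v}\le C(1-\phi)\big(f'(\phi)\big)_+\le C .
\]
Consequently, \eqref{l2} gives $\int_{Q_T}\xi_lB(\mu)\mu\le C$. Fatou's lemma shows that $\chi(c)\mu_+\in L^1(Q_T)$. The negative part of $\mu$ is treated symmetrically.

Next, we take $\xi=\xi_l$ and $\eta=c$ in \eqref{l2}. By \eqref{e5}, this bounds $\int_{Q_T}\xi_l|F'(c)|$ uniformly in $l$, so $\chi(c)F'(c)\in L^1(Q_T)$. Finally, for a general $\eta\in\mathcal X_T^N$, we take $\xi=\xi_l$ in \eqref{l2} and let $l\to\infty$, using \eqref{approx} and dominated convergence. This gives \eqref{w2} and completes the proof.
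\end{proof}

\appendix
\section{Solvability of the Time-discrete Problem}

\begin{lemma}\label{step}
Let $c^{n-1}\in H^1(\Omega;K)$ with $\overline{\phi^{n-1}}=\overline{\phi_0}\in(-1,1)$. Then \eqref{d1}--\eqref{d3} has a solution with $c^n\in H^1(\Omega;K)$, $F'(c^n)\in L^2(\Omega)^N$, $\mu^n\in V$, $w^n\in L^2(\Omega;\e^\perp)$ and $\overline{\phi^n}=\overline{\phi_0}$.
\end{lemma}

\begin{proof}
Fix $\widehat c\in L^2(\Omega;K)$, and replace the mobilities in \eqref{d1}, \eqref{d2} by $\widehat M=M_h(\widehat c)$ and $\widehat R=R_h(\cdot,\widehat c)$. These have positive upper and lower bounds that do not depend on $\widehat c$. We first solve this frozen problem.

For $c\in V^N$ with $\overline\phi=\overline{\phi_0}$, equations \eqref{d1} and \eqref{d2} determine $\nabla\mu$ and $w$ as affine functions of $c$. Let $f_\lambda$ be the Moreau--Yosida approximation of $f$, and define $F_\lambda$ accordingly. On this affine space, the functional
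\[
\int_\Omega\Big(\frac12\ip{\Gamma\nabla c}{\nabla c}+F_\lambda(c)+\ip{G'(c^{n-1})}{c}+\frac L2|c-c^{n-1}|^2+\frac h2\big(\widehat M|\nabla\mu|^2+\widehat R|w|^2\big)\Big)
\]
is convex, continuous and coercive. A minimizer $c_\lambda$ solves the frozen problem with $F_\lambda$ in place of $F$, where the mean of $\mu_\lambda$ is the Lagrange multiplier. Comparison with $c^{n-1}$ bounds $c_\lambda$ in $V^N$, and $\nabla\mu_\lambda$, $w_\lambda$, $p_\lambda$ in $L^2$. These and the following bounds are uniform in $\lambda$ and $\widehat c$.

The function $f_\lambda'$ is odd and increasing, and $|f_\lambda'|\le|f'|$ on $(-1,1)$. Hence (cf.\ \cite{MZ})
\[
f_\lambda'(r)\big(r-\overline{\phi_0}\big)\ge\tfrac12\big(1-|\overline{\phi_0}|\big)|f_\lambda'(r)|-C,\qquad\forall\,r\in\R .
\]
Testing \eqref{d3} with $c_\lambda-\overline{\phi_0}\,\e$ and using Poincar\'e's inequality, we bound $F_\lambda'(c_\lambda)$ in $L^1$. Testing with $\e$ then bounds $\overline{\mu_\lambda}$, and hence $\mu_\lambda$ in $V$. Testing with $\Gamma^{-1}F_\lambda'(c_\lambda)$ bounds $F_\lambda'(c_\lambda)$ in $L^2$, because the gradient term is nonnegative.

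As $\lambda\to0$, a subsequence of $c_\lambda$ converges strongly in $L^2$ to some $c$. By maximal monotonicity of $f'$, we have $c\in(-1,1)^N$ a.e.\ and $F_\lambda'(c_\lambda)\rightharpoonup F'(c)$ in $L^2$. We obtain a solution of the frozen problem that obeys the same bounds.

This solution is unique. Indeed, for two solutions, testing the difference of the equations \eqref{d3} with $c_1-c_2$ gives
\[
h\int_\Omega\big(\widehat M|\nabla(\mu_1-\mu_2)|^2+\widehat R|w_1-w_2|^2\big)\le0,
\]
and then $c_1=c_2$ by \eqref{d1} and \eqref{d2}.

The map $\widehat c\mapsto c$ therefore sends the closed convex set $L^2(\Omega;K)$ into a relatively compact subset of itself. If $\widehat c_l\to\widehat c$ in $L^2$, the mobilities converge boundedly in measure. The uniform bounds allow us to pass to the limit in the frozen problem, and uniqueness shows that the map is continuous. Schauder's theorem provides a fixed point, which solves \eqref{d1}--\eqref{d3}.
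\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} H. Abels, D. Depner and H. Garcke, On an incompressible Navier--Stokes/Cahn--Hilliard system with degenerate mobility, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 1175--1190.

\bibitem{BB01} J. W. Barrett and J. F. Blowey, Finite element approximation of a degenerate Allen--Cahn/Cahn--Hilliard system, \emph{SIAM J. Numer. Anal.} 39 (2001), 1598--1624.

\bibitem{BB02} J. W. Barrett and J. F. Blowey, Finite element approximation of an Allen--Cahn/Cahn--Hilliard system, \emph{IMA J. Numer. Anal.} 22 (2002), 11--71.

\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J. L. V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 22 (1995), 241--273.

\bibitem{BF} F. Bernis and A. Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.

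\bibitem{BHN} D. Brochet, D. Hilhorst and A. Novick-Cohen, Finite-dimensional exponential attractor for a model for order-disorder and phase separation, \emph{Appl. Math. Lett.} 7 (1994), 83--87.

\bibitem{Brunk} A. Brunk, H. Egger, T. D. Oyedeji, Y. Yang and B.-X. Xu, On existence, uniqueness and stability of solutions to Cahn--Hilliard/Allen--Cahn systems with cross-kinetic coupling, arXiv:2211.07153.

\bibitem{CN} J. W. Cahn and A. Novick-Cohen, Evolution equations for phase separation and ordering in binary alloys, \emph{J. Stat. Phys.} 76 (1994), 877--909.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in: \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, Boston, 1997, 45--93.

\bibitem{DMG} G. Dal Maso and A. Garroni, New results on the asymptotic behavior of Dirichlet problems in perforated domains, \emph{Math. Models Methods Appl. Sci.} 4 (1994), 373--407.

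\bibitem{DGN} R. Dal Passo, L. Giacomelli and A. Novick-Cohen, Existence for an Allen--Cahn/Cahn--Hilliard system with degenerate mobility, \emph{Interfaces Free Bound.} 1 (1999), 199--226.

\bibitem{DL} R. Dal Passo and S. Luckhaus, A degenerate diffusion problem not in divergence form, \emph{J. Differential Equations} 69 (1987), 1--14.

\bibitem{EG96} C. M. Elliott and H. Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996), 404--423.

\bibitem{EG97} C. M. Elliott and H. Garcke, Diffusional phase transitions in multicomponent systems with a concentration dependent mobility matrix, \emph{Phys. D} 109 (1997), 242--256.

\bibitem{MST} A. Miranville, W. Saoud and R. Talhouk, On the Cahn--Hilliard/Allen--Cahn equations with singular potentials, \emph{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019), 3633--3651.

\bibitem{MZ} A. Miranville and S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.

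\bibitem{NC} A. Novick-Cohen, Triple-junction motion for an Allen--Cahn/Cahn--Hilliard system, \emph{Phys. D} 137 (2000), 1--24.

\bibitem{OGW} B. Ouyang, M. Grasselli and H. Wu, Global weak solutions of a thermodynamically consistent diffuse interface model for nonhomogeneous incompressible two-phase flows with a soluble surfactant, arXiv preprint, 2025.

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\end{thebibliography}

\end{document}
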